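\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Nonparametric finite translation mixtures with arbitrarily dependent regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite translation mixtures whose noise distribution is completely unknown. When the differences between the translation parameters are distinct, we prove that the model is identifiable if and only if the latent variables are not independent and identically distributed. No rank condition is needed. For arbitrary translation parameters, it is enough that the rank of the joint law of two latent variables be full, or exceed twice the largest multiplicity of a difference. In all these cases we estimate the number of populations consistently and the parametric part at rate $\sqrt n$. For hidden Markov models on a finite set, it is enough that the transition matrices of the chain and of its time reversal have distinct rows. For reversible chains on the line with injective transition operator, we find the exact condition on the stationary law under which three observations identify the model whatever the noise.
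\end{abstract}

{\bf Short title:} Translation mixtures with dependent regime

\section{Introduction}

A mixture with nonparametric components can be identified only through some additional structure. Symmetry of the components is one such structure, see \citet{BMV} and \citet{HWH}. Dependence between the labels is another: hidden Markov models with distinct emission distributions are identifiable when the transition matrix is ergodic and has full rank, see \citet{AMR}, \citet{GCR} and \citet{AHL}. The last paper also shows that, for general emission distributions, the rank condition cannot be dropped.

We work with the translation model
\begin{equation}\label{model}
Y_i=X_i+\epsilon_i,\qquad i\ge1,
\end{equation}
in which the $\epsilon_i$ are i.i.d.\ with unknown law $F$ and independent of the latent sequence $(X_i)$. Except in Section~\ref{sec:hmm}, $X_i=m_{S_i}$, where the regime $(S_i)$ takes values in $\{1,\dots,k\}$ and $m_1,\dots,m_k$ are real numbers. If the regime is i.i.d., it can be absorbed in the noise and nothing is identifiable. The question is whether this is the only obstruction.

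\citet{GR} proved that the law of $(Y_1,Y_2)$ determines $k$, the $m_j$, $F$ and the law $Q$ of $(S_1,S_2)$ within the class where $\det Q\ne0$. Assuming also that the differences $m_j-m_i$, $i\ne j$, are distinct, they obtained asymptotically normal estimators. \citet{GLL20,GLL22} extended identifiability to general state spaces. They require that the Laplace transform of the signal have order of growth less than $2$ (less than $3$ for real Markov chains with a transition density), and that the characteristic function $\Phi$ of $(X_1,X_2)$ satisfy
\begin{equation}\label{H}
\forall z\in\C,\qquad \Phi(z,\cdot)\not\equiv0\quad\text{or}\quad\Phi(\cdot,z)\not\equiv0.
\end{equation}
(The second paper, which allows two different noise laws, has ``and'' in place of ``or''.) To our knowledge these are the weakest conditions available for arbitrary noise. For two states they amount to dependence. For $k\ge4$ they exclude dependent regimes whatever the $m_j$, see Remark~\ref{rem:GLL}.

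In this paper we prove that, for translation parameters with distinct differences, the i.i.d.\ regime is the only obstruction, see Theorem~\ref{thm:id} and Corollary~\ref{cor:iff}. This fails on every alphabet with a repeated difference (Proposition~\ref{prop:sharp}). The same theorem treats repeated differences under a rank condition, and contains the identifiability theorem of \citet{GR}. We then obtain $\sqrt n$-consistent estimators on the whole identifiable class (Theorem~\ref{thm:est}). In particular, of the two assumptions used by \citet{GR} for estimation, either one suffices for a dependent regime.

We start from their identity between characteristic functions. It leads to the cross-relation of multichannel blind deconvolution, which is usually solved by assuming that the channels are coprime, see \citet{XLTK} and \citet{MLE}. We do not compare complex zeros. We use instead the order of the real line, the positivity of the weights and a counting argument.

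When the latent sequence is a Markov chain, a third observation gives more. Theorem~\ref{thm:markov} covers discrete state spaces bounded from below, with no condition on the differences or the tails, and allows transition matrices of any rank at least $2$. Theorem~\ref{thm:rev} covers reversible chains on $\R^d$ with injective transition operator. It replaces light tails by a much weaker condition, which we show to be necessary on the line.

Section~\ref{sec:id} states and proves the identifiability theorem. Section~\ref{sec:est} deals with estimation and Section~\ref{sec:hmm} with hidden Markov models. The remaining proofs are in the Appendices.

\section{General identifiability result}\label{sec:id}

Fix a number of observations $\ell\ge2$. The main case is $\ell=2$. Let $\Theta_k$ be the set of $\theta=(m,Q)$ such that $0=m_1<\dots<m_k$ and $Q$ is a law for $(S_1,\dots,S_\ell)$ under which every state is visited with positive probability. Write $A=\{m_1,\dots,m_k\}$ and let $R$ be the law of $(X_1,\dots,X_\ell)$. The law of $(Y_1,\dots,Y_\ell)$ is
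$$P_{\theta,F}=R*F^{\otimes\ell}.$$
Let $\pi$ be the average of the $\ell$ marginals of $R$. Its support is $A$. Let $V$ be the real vector space spanned by the measures
$$\PP(X_i\in\cdot\,,\ X_j=x_j\text{ for all }j\ne i),\qquad 1\le i\le\ell,\quad (x_j)_{j\ne i}\in A^{\ell-1}.$$
It contains $\pi$. Define
$$\rho=\dim V,\qquad \lambda(A)=\max_{s>0}\#\{a\in A:a+s\in A\}.$$
When $\ell=2$, $V$ is spanned by the rows and columns of $Q$, so $\rho\ge\operatorname{rank}Q$. Since $R\in V^{\otimes\ell}$, we have $\rho=1$ if and only if $S_1,\dots,S_\ell$ are i.i.d. Also $\lambda(A)\le k-1$, and $\lambda(A)\le1$ means that $A$ has \emph{distinct differences}. Such a set is also called a Sidon set or a Golomb ruler. A tilde marks the objects attached to a second parameter.

Let $\Theta_k^1$ be the set of $\theta\in\Theta_k$ that satisfy at least one of the following conditions, and let $\Theta^1=\bigcup_{k\ge1}\Theta_k^1$.
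\begin{description}
\item[(a)] $A$ has distinct differences and $S_1,\dots,S_\ell$ are not i.i.d.
\item[(b)] $\rho=k$.
\item[(c)] $\rho>2\lambda(A)$.
\end{description}
Each of them implies $\rho>\lambda(A)$.

\begin{thm}\label{thm:id}
If $\theta,\tilde\theta\in\Theta^1$ and $P_{\theta,F}=P_{\tilde\theta,\tilde F}$ for some probability measures $F,\tilde F$ on $\R$, then $k=\tilde k$, $\theta=\tilde\theta$ and $F=\tilde F$.
\end{thm}

\begin{cor}\label{cor:iff}
Consider the model of all pairs $(\theta,F)$, with any number of populations, such that $A$ has distinct differences. In this model, a pair with $k\ge2$ is determined by $P_{\theta,F}$ if and only if $S_1,\dots,S_\ell$ are not i.i.d.
\end{cor}

\begin{rem}
The condition $\det Q\ne0$ of \citet{GR} implies (b). No stationarity is assumed. Applied to all large $\ell$, Corollary~\ref{cor:iff} shows that the law of $(Y_i)_{i\ge1}$ identifies every regime which is not an i.i.d.\ sequence, even a pairwise independent one.
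\end{rem}

\begin{rem}\label{rem:GLL}
Let $k\ge4$, and let $A$ and $\pi$ be arbitrary. The characteristic function of $\pi$ has a complex zero $z$. Some non-zero real measure $q$ on $A$ has a Fourier transform vanishing at $0$ and at $z$, since these are three real linear conditions. For small $\eta>0$, $R=\pi\otimes\pi+\eta\,q\otimes q$ is the law of a dependent pair with marginals $\pi$ which violates \eqref{H}. It satisfies (a) when $A$ has distinct differences.
\end{rem}

The next proposition, proved in Appendix~\ref{app:sharp}, shows how far the assumptions could be weakened.

\begin{prop}\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item[(i)] Let $E\subset\R$ be finite with at least two points, and let $r\ge1$. On the set of pairs $(R,F)$ such that $R$ is a law on $E^\ell$ with $\rho\ge r$, the map $(R,F)\mapsto R*F^{\otimes\ell}$ is one-to-one if and only if $r>\lambda(E)$.
\item[(ii)] For every $n\ge1$, one can have $P_{\theta,F}=P_{\tilde\theta,\tilde F}$ with $\theta\neq\tilde\theta$, $\rho=\tilde\rho=5n$ and $\lambda(A)=\lambda(\tilde A)=4n$.
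\item[(iii)] One can have $P_{\theta,F}=P_{\tilde\theta,\tilde F}$ with $\theta\ne\tilde\theta$, $k=\tilde k=4$, and $\tilde\theta$ satisfying (a).
\end{enumerate}
\end{prop}

By (i) with $r=2$, the alphabets on which dependence alone gives identifiability are exactly those with distinct differences. By (iii), this property must be required of both parameters. By (ii), the threshold $\rho>\lambda(A)$, which is exact for a known alphabet, is not sufficient for an unknown one. The best constant in (c) lies between $5/4$ and $2$. We do not know its value.

\medskip
The proof of Theorem~\ref{thm:id} uses three lemmas. We write $p(x)$ for the mass of a measure $p$ at $x$, $\hat p$ for its Fourier transform, and $\ord p$ for the smallest point of its support. Under convolution, orders add and the masses at these points multiply. By Gaussian elimination, the set
$$B=\{\ord p:\ p\in V,\ p\ne0\}\subset A$$
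has exactly $\rho$ elements.

\begin{lemma}\label{lem:cross}
Let $R,\tilde R$ be finitely supported laws on $\R^\ell$ with $R*F^{\otimes\ell}=\tilde R*\tilde F^{\otimes\ell}$. There is a linear bijection $p\mapsto\tilde p$ from $V$ to $\tilde V$ such that
\begin{equation}\label{cross}
p*\tilde\pi=\tilde p*\pi.
\end{equation}
In particular $\rho=\tilde\rho$. If $\pi=\tilde\pi$, then $R=\tilde R$ and $F=\tilde F$.
\end{lemma}

\begin{proof}
Let $\Phi$, $\phi$ and $\phi_F$ be the characteristic functions of $R$, $\pi$ and $F$. We have $\Phi(\mathbf t)\prod_j\phi_F(t_j)=\tilde\Phi(\mathbf t)\prod_j\phi_{\tilde F}(t_j)$. Setting all variables but one to $0$ and averaging gives
\begin{equation}\label{marg}
\phi\,\phi_F=\tilde\phi\,\phi_{\tilde F}.
\end{equation}
Let $U$ be an open interval around $0$ on which these four functions do not vanish. Then
\begin{equation}\label{ratio}
\frac{\Phi(\mathbf t)}{\prod_j\phi(t_j)}=\frac{\tilde\Phi(\mathbf t)}{\prod_j\tilde\phi(t_j)},\qquad\mathbf t\in U^\ell.
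\end{equation}
Fix $i$ and $t_j\in U$ for $j\neq i$. The function $t_i\mapsto\Phi(\mathbf t)/\prod_{j\ne i}\phi(t_j)$ is the Fourier transform of a measure $p\in V+\ii V$. Define $\tilde p$ likewise. By \eqref{ratio} and analytic continuation, $(p,\tilde p)$ satisfies \eqref{cross}, and so do its real and imaginary parts. As $i$ and the $t_j$ vary, these parts span $V$ and $\tilde V$, because distinct exponentials are linearly independent on any open set. Hence $V*\tilde\pi=\tilde V*\pi$. Convolution with $\pi$ or $\tilde\pi$ is injective on finitely supported measures, which gives the bijection.

If $\pi=\tilde\pi$, then \eqref{ratio} and analytic continuation give $R=\tilde R$. The zeros of $\phi$ are isolated, so \eqref{marg} gives $F=\tilde F$.
\end{proof}

In the next lemma all measures are finite and carried by locally finite subsets of $[0,\infty)$, and $p,\tilde p$ may be complex. The superscript $\circ$ denotes division by $\pi(0)$ for measures without a tilde, and by $\tilde\pi(0)$ for measures with a tilde.

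\begin{lemma}\label{lem:first}
Let $\pi\ne\tilde\pi$ be probability measures with $\pi(0)\tilde\pi(0)>0$. Set
$$s=\ord(\tilde\pi^\circ-\pi^\circ)>0,\qquad c=\tilde\pi^\circ(s)-\pi^\circ(s)\ne0.$$
If \eqref{cross} holds and $p$ vanishes on $[0,x)$ for some $x\geq0$, then $\tilde p^\circ=p^\circ$ on $[0,x+s)$ and
$$\tilde p^\circ(x+s)=p^\circ(x+s)+c\,p^\circ(x).$$
\end{lemma}

\begin{proof}
Rewrite \eqref{cross} as $(\tilde p^\circ-p^\circ)*\pi^\circ=p^\circ*(\tilde\pi^\circ-\pi^\circ)$. The right-hand side vanishes on $[0,x+s)$ and has mass $c\,p^\circ(x)$ at $x+s$. Convolution with $\pi^\circ$ changes neither the order of a measure nor its mass at that point.
\end{proof}

The third lemma is the main step in case (a).

\begin{lemma}\label{lem:sidon}
Let $A,\tilde A\subset\R$ be finite non-empty sets with distinct differences. Let $u:A\to\R$ be non-constant and let $\tilde u:\tilde A\to\R$. Assume that for every $z$, the numbers
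$$u(a)-\tilde u(b),\qquad (a,b)\in A\times\tilde A,\quad a+b=z,$$
either all vanish or include a positive and a negative one. Then for all $a,a'\in A$ with $u(a)\ne u(a')$, there are $b,b'\in\tilde A$ with $b'-b=a'-a$ and $\tilde u(b)\ne\tilde u(b')$.
\end{lemma}

\begin{proof}
Call $(a^-,a^+,b^-,b^+)\in A^2\times\tilde A^2$ a \emph{crossing} if
$$a^+-a^-=b^+-b^-,\qquad u(a^-)<\tilde u(b^+),\qquad \tilde u(b^-)<u(a^+).$$
For each crossing, draw an arrow $a^-\to a^+$ in $A$ and an arrow $b^-\to b^+$ in $\tilde A$. The definition is symmetric in the two sets, and each statement below is also used with their roles exchanged. The assumption says:
\begin{equation}\label{exist}
\text{if }u(a)<\tilde u(b),\text{ then some crossing has }(a^-,b^+)=(a,b).
\end{equation}
There are no loops, since $a^-=a^+$ forces $b^-=b^+$ and the two inequalities then conflict. As $\tilde A$ has distinct differences, $(a^-,a^+)$ determines $(b^-,b^+)$. So the arrows of $A$ are in bijection with the crossings. There are no opposite arrows either: the arrow $a^+\to a^-$ could only come from $(a^+,a^-,b^+,b^-)$, which violates the inequalities.

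Let $t_1<\dots<t_L$ be the values taken by $u$ or $\tilde u$, so that $L\ge2$. A point has \emph{level} $j$ if its value is $t_j$. Let $n_j$ be the number of points of $A$ of level $j$, let $N_j=\sum_{i>j}n_i$, and let $k=\#A$. Say that a point of level $j$ is \emph{regular} if $N_j=\tilde N_j$ and, within its own set, it receives arrows from exactly the points of lower level and sends arrows to exactly the points of higher level. We shall prove that all points are regular.

A regular point $a\in A$ of level $j$ sends exactly $\tilde N_j$ arrows. Hence, for such a point, the crossing in \eqref{exist} is unique for each $b$ of higher level. This gives the following fact.
\begin{description}
\item[(F)] Suppose that all points of level less than $j$, in both sets, are regular. Then a point $a\in A$ of level $j$ receives exactly $\sum_{i<j}\tilde n_i$ arrows, including one from each of the $\sum_{i<j}n_i$ lower points of $A$. It sends at least $\tilde N_j$ arrows.
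\end{description}
Indeed, a crossing with $a^+=a$ has $b^-$ of level less than $j$, and each such $b^-$, being regular, gives exactly one. The last assertion is \eqref{exist}.

\emph{Step 1: the points of level $1$ are regular.} Let $a$ and $b$ be any minimizers of $u$ and $\tilde u$, and let $d(a)$ and $d(b)$ be the numbers of arrows they send. Every arrow of $A$ ends in $\{u>\tilde u(b)\}$. With \eqref{exist} this gives
\begin{align*}
\#\{\tilde u>u(a)\}&\le d(a)\le\#\big(\{u>\tilde u(b)\}\setminus\{a\}\big)\le\#\{u>\tilde u(b)\},\\
\#\{u>\tilde u(b)\}&\le d(b)\le\#\big(\{\tilde u>u(a)\}\setminus\{b\}\big)\le\#\{\tilde u>u(a)\}.
\end{align*}
All these inequalities are therefore equalities. So $u(a)=\tilde u(b)=t_1$, $N_1=\tilde N_1$, and $a$ and $b$ send arrows to exactly the points of higher level. They receive no arrow.

\emph{Step 2: $k=\tilde k$.} By symmetry we may assume that $A$ has a point $a$ of level $2$. By (F), $n_1\le\tilde n_1$, hence $k\le\tilde k$. Also $a$ is joined to at least $\tilde n_1+\tilde N_2=\tilde k-\tilde n_2$ distinct points, and to at most $k-1$. Thus $\tilde n_2\ge1$, and (F) applied in $\tilde A$ gives $\tilde n_1\le n_1$. So $n_1=\tilde n_1$ and $k=\tilde k$.

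\emph{Step 3: induction on the level.} Let $2\le j\le L$. Suppose that all points of level less than $j$ are regular and that $n_i=\tilde n_i$ for $i<j$. By (F), a point of level $j$ receives arrows from exactly the lower points. Consequently an arrow leaving level $j$ ends at a higher level. By symmetry assume $n_j\ge1$. Then (F) gives $\tilde N_j\le N_j$. Since $n_j+N_j=\tilde n_j+\tilde N_j$, we get $\tilde n_j\ge n_j\ge1$, and the same argument in $\tilde A$ gives $N_j\le\tilde N_j$. So $N_j=\tilde N_j$, $n_j=\tilde n_j$, and every point of level $j$ sends arrows to all higher points. It is regular.

Thus two points of $A$ with different values are joined by an arrow, and the corresponding arrow of $\tilde A$ joins two points with different values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
By Lemma~\ref{lem:cross}, $\rho=\tilde\rho$ and it suffices to prove $\pi=\tilde\pi$. Suppose not, and take $s$ and $c$ from Lemma~\ref{lem:first}. Applying that lemma with $x=\ord p$, we see that each $x\in B$ satisfies $x\in A\cap\tilde A$ and $x+s\in A\cup\tilde A$. Hence
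\begin{equation}\label{count}
\rho\le\lambda(A)+\lambda(\tilde A).
\end{equation}

Suppose that $\theta$ satisfies (b). Then $\delta_x\in V$ for every $x\in A$, and Lemma~\ref{lem:first} gives $x,x+s\in\tilde A$. So $\lambda(\tilde A)\ge k=\tilde\rho$, which contradicts $\tilde\theta\in\Theta^1$. By symmetry neither parameter satisfies (b). In particular $k,\tilde k\ge2$, so $\lambda(A),\lambda(\tilde A)\ge1$. If $\rho\ge3$, then (a) implies (c), so both parameters satisfy (c), which contradicts \eqref{count}. Therefore $\rho=2$ and both satisfy (a).

Exchanging the parameters if necessary, assume $c>0$, so that $s\in\tilde A$. Choose a non-zero $q\in V$ with $q(0)=0$, and let $x=\ord q>0$. Put $u=q/\pi$ on $A$ and $\tilde u=\tilde q/\tilde\pi$ on $\tilde A$. Then $u$ is non-constant, and \eqref{cross} reads
$$\sum_{a+b=z}\pi(a)\tilde\pi(b)\,[u(a)-\tilde u(b)]=0\qquad\text{for all }z.$$
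The weights are positive, so Lemma~\ref{lem:sidon} applies.

The set $\tilde A$ contains $0$, $s$ and $x$ and has distinct differences, so $x+s\notin\tilde A$. Lemma~\ref{lem:first} then gives $q(x+s)=-c\,q(x)$. Thus $x$ and $x+s$ are points of $A$ at which $u$ has opposite signs. By Lemma~\ref{lem:sidon}, $\tilde u$ takes different values at two points of $\tilde A$ at distance $s$. These points can only be $0$ and $s$.

On the other hand, $A$ contains $0$, $x$ and $x+s$ and has distinct differences, so $s\notin A$. Hence $q(0)=q(s)=0$. Since $\tilde q^\circ=q^\circ$ on $[0,x+s)$, we get $\tilde u(0)=\tilde u(s)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
If the $S_i$ are not i.i.d., then $\rho\ge2$. By Lemma~\ref{lem:cross}, any pair in the model giving the same law has $\tilde\rho\ge2$. So both satisfy (a), and Theorem~\ref{thm:id} applies. If the $S_i$ are i.i.d., the same law is obtained with one population and noise $\pi*F$.
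\end{proof}

\section{Estimation of the parametric part}\label{sec:est}

\subsection{Assumptions on the model}

We observe $Y_1,\dots,Y_n$ from \eqref{model}, take $\ell=2$, and mark true values with a star. Let $\Phi_\theta$ and $\phi_\theta$ be the characteristic functions of $R$ and $\pi$ under $\theta$. Set
$$\Psi=\Phi_{\theta^\star}\cdot(\phi_{F^\star}\otimes\phi_{F^\star}),\qquad\psi=\phi_{\theta^\star}\phi_{F^\star}.$$
Let $\widehat\Psi_n$ and $\widehat\psi_n$ be the empirical characteristic functions of the pairs $(Y_j,Y_{j+1})$ and of the $Y_j$. Fix $a>0$. We assume:
\begin{description}
\item[(A1)] The law of $(S_i,S_{i+1})$ tends to $Q^\star$, and $\theta^\star=(m^\star,Q^\star)\in\Theta^1_{k^\star}$.
\item[(A2)] $\sqrt n(\widehat\Psi_n-\Psi,\widehat\psi_n-\psi)$ converges in distribution in $L^2([-a,a]^2)\times L^2([-a,a])$ to a centered Gaussian element $(Z,\zeta)$.
\end{description}
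Assumption (A2) is an $L^2$ version of the one in \citet{GR}. It holds for every $F^\star$ when the regime is stationary with summable strong mixing coefficients, by the central limit theorem for bounded Hilbert-valued sequences \citep{MPU}.

\subsection{Definition of the estimator}

We use the contrast of \citet{GR} with averaged marginals. Regard the complex-valued functions in $L^2([-a,a]^2)$ as a real Hilbert space with norm $\|\cdot\|$, and set
$$G_n(\theta)=\widehat\Psi_n\cdot(\phi_\theta\otimes\phi_\theta)-\Phi_\theta\cdot(\widehat\psi_n\otimes\widehat\psi_n),\qquad M_n(\theta)=\|G_n(\theta)\|^2.$$
Let $G(\theta)$ be the same expression with $\Psi$ and $\psi$ in place of their estimators.

A small perturbation of $\theta\in\Theta_k$ can neither decrease $\rho$ nor increase $\lambda(A)$. Hence $\Theta_k^1$ is relatively open in the closure $\overline\Theta_k$ of $\Theta_k$. For $\theta\in\Theta_k^1$ put
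$$I(\theta)=k+m_k+\frac1{1\wedge\operatorname{dist}(\theta,\overline\Theta_k\setminus\Theta_k^1)}.$$
On the disjoint union $\Theta^1$, this function is locally Lipschitz and has compact sublevel sets. Let $\widehat\theta_n$ be a measurable minimizer over $\Theta^1$ of
$$M_n(\theta)+n^{-3/4}I(\theta),$$
and let $\widehat k_n$ be its number of populations.

\subsection{Asymptotic results}

Let $J$ be the differential of $G$ at $\theta^\star$. It acts on the directions $h=(\dot m,\dot Q)$ with $\dot m_1=0$ and $\sum_{i,j}\dot Q_{i,j}=0$. Let $\mathcal C$ be the cone of such directions with $\dot Q_{i,j}\ge0$ whenever $Q^\star_{i,j}=0$. Define the Gaussian element
$$W=Z\cdot(\phi_{\theta^\star}\otimes\phi_{\theta^\star})-\Phi_{\theta^\star}\cdot(\zeta\otimes\psi+\psi\otimes\zeta).$$

\begin{thm}\label{thm:est}
Under (A1) and (A2), $J$ is injective, $\PP(\widehat k_n=k^\star)\to1$, and $\sqrt n(\widehat\theta_n-\theta^\star)$ converges in distribution to the minimizer of $\|W+Jh\|$ over $h\in\mathcal C$. If all entries of $Q^\star$ are positive, the limit is the centered Gaussian vector $-(J^*J)^{-1}J^*W$.
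\end{thm}

The proof is in Appendix~\ref{app:est}. The injectivity of $J$ uses only $\rho>\lambda(A)$, the threshold of Proposition~\ref{prop:sharp}(i).

\section{Identifiability in the case of hidden Markov models}\label{sec:hmm}

In this section $(X_i)$ is a stationary Markov chain with marginal $\pi$ and transition kernel $K$, and $K^*$ is the kernel of the time-reversed chain. The state space may be infinite. We write $P^{(\ell)}_{X,F}$ for the law of $(Y_1,\dots,Y_\ell)$. The noise laws remain arbitrary.

\subsection{Discrete state spaces}

We assume:
\begin{description}
\item[(A3)] The support $A$ of $\pi$ is a locally finite subset of $[0,\infty)$ containing $0$. For every $x\in A\setminus\{0\}$, $K(x,\cdot)\ne K(0,\cdot)$ and $K^*(x,\cdot)\ne K^*(0,\cdot)$.
\end{description}

\begin{thm}\label{thm:markov}
If $(X_i)$ and $(\tilde X_i)$ satisfy (A3) and $P^{(3)}_{X,F}=P^{(3)}_{\tilde X,\tilde F}$, then the two chains have the same law and $F=\tilde F$.
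\end{thm}

The proof is in Appendix~\ref{app:markov}. For a finite chain, (A3) says that the first row of $Q$ is proportional to no other row, and the first column to no other column. This allows rank $2$ for any $k$, with equally spaced translation parameters.

\begin{rem}
Let $(\xi_i)$ be i.i.d.\ uniform on $\{0,1\}$ and independent of $(X_i)$.

Two observations do not suffice. Take a dependent chain $(X_i)$ on $\{0,1\}$, and let $(\tilde X_i)$ be the chain on $\{0,1,2\}$ whose consecutive pairs have the law of $(X_1+\xi_1,X_2+\xi_2)$. Both satisfy (A3), and $P^{(2)}_{X,F}=P^{(2)}_{\tilde X,\delta_0}$ when $F$ is the law of $\xi_1$.

The condition on $K^*$ cannot be dropped. Let $(X_i)$ jump from $x\in\{0,1,3,4\}$ to a uniform point of $\{3,4\}$ with probability $(x+1)/10$, and to a uniform point of $\{0,1\}$ otherwise. The sum $X_i+\xi_i$ reveals which of these two sets contains $X_i$, and given that set, $(X_i,\xi_i)$ is independent of the past. So $(X_i+\xi_i)$ is also a Markov chain, and both transition matrices have pairwise distinct rows. Reversing time shows that the condition on $K$ is needed too.
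\end{rem}

\subsection{General state spaces}

Now the variables take values in $\R^d$. Write $e_t(x)=e^{\ii\langle t,x\rangle}$. The law $\pi$ has \emph{exponential type zero} if, for every $\delta>0$, the functions $e_t$ with $|t|<\delta$ span a dense subspace of $L^2(\pi)$. By analytic continuation this holds if $\int e^{\eta|x|}\pi(dx)<\infty$ for one $\eta>0$. On the line, by Levinson's theorem (see \citealp[Section 4.2]{Pol}), it holds as soon as
$$\int_0^\infty\frac{\log\pi((x,\infty))}{1+x^2}\,dx=-\infty,$$
or the same is true of the left tail. In particular it holds for every law on a half-line. We assume:
\begin{description}
\item[(A4)] The chain is reversible, $K$ is injective on $L^2(\pi)$, and $\pi$ has exponential type zero.
\end{description}

\begin{thm}\label{thm:rev}
If $(X_i)$ and $(\tilde X_i)$ satisfy (A4) and $P^{(3)}_{X,F}=P^{(3)}_{\tilde X,\tilde F}$, then there is $c\in\R^d$ such that $(X_i)$ has the law of $(\tilde X_i+c)$ and $\tilde F=F*\delta_c$.
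\end{thm}

Injectivity is the direct analogue of $\det Q\ne0$. It is more demanding than \eqref{H}, but it is automatic for a reversible diffusion sampled at regular times, since $K$ is then the exponential of a self-adjoint operator. The theorem thus covers, for example, the Cox--Ingersoll--Ross process. Its Gamma marginal is excluded by the tail conditions of \citet{GLL20,GLL22}.

The proof, in Appendix~\ref{app:markov}, follows the idea of diagonalizing operators built from three conditionally independent measurements, as in \citet{HS}. In infinite dimension this involves unbounded inverses. Reversibility avoids them by making the relevant change of basis unitary, as in the reconstruction of \citet{OS}. Part (ii) of the next proposition shows that injectivity alone cannot justify the diagonalization.

\begin{prop}\label{prop:rev}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\pi$ be a law on $\R$ which does not have exponential type zero, and let $\ell\ge2$. There are two different reversible chains with marginal $\pi$ and injective transition operators, and a law $F$, such that $P^{(\ell)}_{X,F}=P^{(\ell)}_{\tilde X,F}$.
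\item[(ii)] There are two stationary chains on $\R^2$, with different centered Gaussian marginals and with $K,K^*,\tilde K,\tilde K^*$ injective, and two centered Gaussian laws $F,\tilde F$, such that $P^{(\ell)}_{X,F}=P^{(\ell)}_{\tilde X,\tilde F}$ for all $\ell$.
\end{enumerate}
\end{prop}

The proof is in Appendix~\ref{app:counter}. We do not know whether reversibility can be dropped when $d=1$.

\appendix

\section{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}

Suppose that $r>\lambda(E)$ and that two pairs as in (i) give the same law. Let $\tau=\ord\tilde\pi-\ord\pi$. By \eqref{cross}, $\ord\tilde p=\ord p+\tau$, so $B$ and $B+\tau$ are both contained in $E$. As $\#B>\lambda(E)$, we get $\tau=0$. Translate so that $\ord\pi=0$. If $\pi\ne\tilde\pi$, Lemma~\ref{lem:first} gives $B+s\subset E$ with $s>0$, which is again impossible. Lemma~\ref{lem:cross} concludes.

All the counterexamples come from one construction. Let $p_1,\dots,p_\rho$ be linearly independent probability measures with finite support. Let $g$ be a finitely supported signed measure such that each $g*p_j$ is a probability measure. Set
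$$R=\frac1\rho\sum_jp_j^{\otimes\ell},\qquad\tilde R=\frac1\rho\sum_j(g*p_j)^{\otimes\ell},\qquad F=g*p_1,\qquad\tilde F=p_1.$$
Then $R*F^{\otimes\ell}=\tilde R*\tilde F^{\otimes\ell}$, $V$ is the span of the $p_j$, and $\tilde V=g*V$. Below we write $x^a$ for $\delta_a$ and omit normalizing constants.

For the converse in (i), let $s$ attain $\lambda(E)$. Take $g=1+x^s$, and for the $p_j$ the measures $x^a$ with $a,a+s\in E$. Then $R\ne\tilde R$ are laws on $E^\ell$ with $\rho=\lambda(E)$.

For (iii), take $g=1-x+x^3$, $p_1=1+x+x^2$ and $p_2=1+x+x^2+x^4$. Their products with $g$ are $1+x^4+x^5$ and $1+2x^4+x^7$. So $A=\{0,1,2,4\}$, and $\tilde A=\{0,4,5,7\}$ has distinct differences.

For (ii), take $g=1-x+x^2$ and two kinds of blocks. A large block consists of $1+x$, $x+x^2$ and $1+x+x^2$, whose products with $g$ are $1+x^3$, $x+x^4$ and $1+x^2+x^4$. It contributes $\{0,1,2\}$ to $A$ and $\{0,1,2,3,4\}$ to $\tilde A$. A small block consists of $1+x$ alone and contributes $\{0,1\}$ and $\{0,3\}$. Use $n$ large and $2n$ small blocks, translated by $100(2^j-1)$ for $0\le j<3n$. Then $\rho=5n$.

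Within blocks, the differences $1,2$ occur $4n,n$ times in $A$, and the differences $1,2,3,4$ occur $4n,3n,4n,n$ times in $\tilde A$. Any other positive difference comes from a single pair of blocks. It occurs at most $5$ times, and at most twice if $n=1$. So $\lambda(A)=\lambda(\tilde A)=4n$. \qed

\section{Proof of Theorem~\ref{thm:est}}\label{app:est}

\emph{Injectivity of $J$.} We drop the stars in this step. Since $\rho>\lambda(A)$, the following holds.
\begin{description}
\item[(C)] Let $\nu$ be a signed measure on $A$ with $\nu(0)=0$. If for every $p\in V$ there is a signed measure $p'$ on $A$ with $p*\nu=p'*\pi$, then $\nu=0$.
\end{description}
Indeed, otherwise $\ord\nu>0$ and $B+\ord\nu\subset A$.

Suppose $Jh=0$, and let dots denote derivatives in the direction $h$. Near the origin, and hence everywhere by analyticity,
\begin{equation}\label{deriv}
\dot\Phi(\mathbf t)\,\phi(t_1)\phi(t_2)=\Phi(\mathbf t)\big[\dot\phi(t_1)\phi(t_2)+\phi(t_1)\dot\phi(t_2)\big].
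\end{equation}
View $\dot m$ as a function on $A$ and $\dot Q$ as a measure on $A^2$, and let $\sigma$ be the average of the marginals of $\dot Q$. Then
$$\dot\phi(t)=\hat\sigma(t)+\ii t\,\widehat{\dot m\pi}(t),\qquad
\dot\Phi=\widehat{\dot Q}+\ii t_1\widehat{(\dot m\otimes1)R}+\ii t_2\widehat{(1\otimes\dot m)R}.$$
The functions $1,t_1,t_2$ are linearly independent over exponential sums. The coefficient of $t_1$ in \eqref{deriv} therefore gives $(\dot mp)*\pi=p*(\dot m\pi)$ for every column $p$ of $Q$. The coefficient of $t_2$ gives the same for every row. Since $\dot m_1=0$, (C) yields $\dot m=0$.

For fixed small $t_2$, \eqref{deriv} now reads
$$\Phi(\cdot,t_2)\,\hat\sigma=\Big[\widehat{\dot Q}(\cdot,t_2)-\frac{\hat\sigma(t_2)}{\phi(t_2)}\Phi(\cdot,t_2)\Big]\phi,$$
and the bracket is the Fourier transform of a measure on $A$. The same holds with the variables exchanged. By the spanning argument of Lemma~\ref{lem:cross}, every $p\in V$ satisfies $p*\sigma=p'*\pi$ for some $p'$ on $A$. So (C) applies to $\nu=\sigma-\sigma(0)\pi/\pi(0)$, and $\sigma$ is proportional to $\pi$. It has total mass $0$, so $\sigma=0$. Then \eqref{deriv} gives $\dot Q=0$.

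\emph{Consistency.} If $G(\theta)=0$, then
$\Phi_{\theta^\star}\cdot(\phi_\theta\otimes\phi_\theta)=\Phi_\theta\cdot(\phi_{\theta^\star}\otimes\phi_{\theta^\star})$
near the origin, hence everywhere. This says $P_{\theta^\star,\pi}=P_{\theta,\pi^\star}$. By Theorem~\ref{thm:id}, $\theta^\star$ is the only zero of $G$ in $\Theta^1$. Characteristic functions are bounded by $1$, so (A2) gives $\sup_\theta\|G_n(\theta)-G(\theta)\|=O_\PP(n^{-1/2})$. In particular $M_n(\theta^\star)=O_\PP(1/n)$. By definition,
\begin{equation}\label{basic}
M_n(\widehat\theta_n)\le M_n(\theta^\star)+n^{-3/4}\big[I(\theta^\star)-I(\widehat\theta_n)\big].
\end{equation}
Hence $I(\widehat\theta_n)\le I(\theta^\star)+o_\PP(1)$ and $\|G(\widehat\theta_n)\|=o_\PP(1)$. The map $G$ is continuous on the compact set $\{I\le I(\theta^\star)+1\}$. Therefore $\PP(\widehat k_n=k^\star)\to1$ and $\widehat\theta_n\to\theta^\star$ in probability.

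\emph{Rate.} Let $\Delta_n=|\widehat\theta_n-\theta^\star|$. As $J$ is injective, there is $\kappa>0$ such that $\|G(\widehat\theta_n)\|\ge\kappa\Delta_n$ with probability tending to $1$. Since $I$ is locally Lipschitz, \eqref{basic} gives $\kappa^2\Delta_n^2\le O_\PP(1/n)+O_\PP(n^{-3/4})\Delta_n$. Thus $\widehat h_n=\sqrt n(\widehat\theta_n-\theta^\star)=O_\PP(1)$.

\emph{Limit law.} By (A2), $W_n=\sqrt n\,G_n(\theta^\star)$ converges in distribution to $W$, and the derivative of $G_n-G$ is $O_\PP(n^{-1/2})$ uniformly near $\theta^\star$. So, uniformly over bounded sets of $h\in\mathcal C$,
$$nM_n(\theta^\star+h/\sqrt n)+n^{1/4}\big[I(\theta^\star+h/\sqrt n)-I(\theta^\star)\big]=\|W_n+Jh\|^2+o_\PP(1).$$
Let $h_n$ minimize $\|W_n+Jh\|$ over $\mathcal C$. It is a Lipschitz function of $W_n$, so it has the stated limit, and $\theta^\star+h_n/\sqrt n\in\Theta^1$ with probability tending to $1$. The projection inequality for the closed convex set $J\mathcal C$ and the definition of $\widehat\theta_n$ give
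$$\|J(\widehat h_n-h_n)\|^2\le\|W_n+J\widehat h_n\|^2-\|W_n+Jh_n\|^2\le o_\PP(1).$$
Hence $\widehat h_n-h_n=o_\PP(1)$. \qed

\section{Proofs of Theorems~\ref{thm:markov} and~\ref{thm:rev}}\label{app:markov}

We keep the notation $\Phi$ and $\phi$, with $\ell=3$. Identities \eqref{marg} and \eqref{ratio} hold for any latent laws.

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
We use the following uniqueness property: a finite complex measure on $[0,\infty)$ whose Fourier transform vanishes on an interval is zero. Indeed the transform is holomorphic in the upper half-plane and continuous up to the boundary, so Schwarz reflection applies.

For $x\in A$ and $t\in U$, set
$$f_x(t)=\frac{K^*e_t(x)}{\phi(t)},\qquad g_x(t)=\frac{Ke_t(x)}{\phi(t)}.$$
These functions equal $1$ at $t=0$. By (A3) and uniqueness, for $x\ne0$ the functions $f_x,f_0$ are linearly independent, and so are $g_x,g_0$.

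Fix $t_1,t_3\in U$, let $p(x)=\pi(x)f_x(t_1)g_x(t_3)$, and define $\tilde p$ likewise. By the Markov property, \eqref{ratio} says that $p*\tilde\pi$ and $\tilde p*\pi$ have the same Fourier transform on $U$. So \eqref{cross} holds.

Suppose $\pi\ne\tilde\pi$. Lemma~\ref{lem:first} with $x=0$ gives, on $U^2$,
$$\tilde f_0\otimes\tilde g_0=f_0\otimes g_0,\qquad
\tilde\pi^\circ(s)\,\tilde f_s\otimes\tilde g_s=\pi^\circ(s)\,f_s\otimes g_s+c\,f_0\otimes g_0,$$
where a term with zero weight is omitted. If $s\in A$, the right-hand side of the second identity has rank $2$ and the left-hand side has rank at most $1$. If $s\notin A$, then $\tilde\pi^\circ(s)=c$ and $\tilde g_s=g_0=\tilde g_0$, which contradicts (A3). Hence $\pi=\tilde\pi$.

By \eqref{ratio}, $\Phi=\tilde\Phi$ on $U^3$. Uniqueness, applied one variable at a time, shows that the chains have the same law. It also shows that $\phi$ vanishes on no interval, so \eqref{marg} and continuity give $F=\tilde F$.
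\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
Let $U$ be a ball centered at $0$ on which $\phi_F$ and $\phi_{\tilde F}$ do not vanish, and put $r=\phi_{\tilde F}/\phi_F$. Then $\Phi(\mathbf t)=r(t_1)r(t_2)r(t_3)\tilde\Phi(\mathbf t)$ on $U^3$. Let $D_t$ and $\tilde D_t$ be multiplication by $e_t$ on $L^2(\pi)$ and $L^2(\tilde\pi)$. For $t\in U$, set $v_t=Ke_t$ and $\tilde v_t=r(t)\tilde Ke_t$. By reversibility and the Markov property, for $t_1,t,t_3\in U$,
\begin{equation}\label{gram}
\langle D_tv_{t_1},v_{t_3}\rangle_{\pi}=\Phi(t_1,t,-t_3)=r(t)\langle\tilde D_t\tilde v_{t_1},\tilde v_{t_3}\rangle_{\tilde\pi}.
\end{equation}
An injective self-adjoint operator has dense range. So by (A4) the families $(v_t)$ and $(\tilde v_t)$ span dense subspaces. By \eqref{gram} with $t=0$, they have the same inner products. There is therefore a unitary map $T:L^2(\pi)\to L^2(\tilde\pi)$ with $Tv_t=\tilde v_t$. In particular $T1=1$.

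Now \eqref{gram} says that $TD_tT^{-1}=r(t)\tilde D_t$ for $t\in U$. Hence $|r|=1$, and $r(t+t')=r(t)r(t')$ for small $t,t'$. As $r$ is continuous, $r(t)=e^{\ii\langle t,c\rangle}$ near $0$ for some $c\in\R^d$. Taking powers, $TD_tT^{-1}=e^{\ii\langle t,c\rangle}\tilde D_t$ for all $t\in\R^d$, so $Te_t=e_t(\cdot+c)$. Taking inner products with $1$ gives $\pi=\tilde\pi*\delta_c$, and then $Tf=f(\cdot+c)$ for all $f$.

For small $t$ we have $TKe_t=r(t)\tilde Ke_t=\tilde KTe_t$. By density $TK=\tilde KT$, so $(X_i)$ has the law of $(\tilde X_i+c)$. Finally, $\phi$ vanishes on no ball: if it vanished around $t_0$, then $e_{t_0}$ would be orthogonal to all $e_t$ with $t$ small. So \eqref{marg} and continuity give $\tilde F=F*\delta_c$.
\end{proof}

\section{Proof of Proposition~\ref{prop:rev}}\label{app:counter}

\begin{proof}[Proof of (i)]
Consider the supremum of the $a$ for which some non-zero $h\in L^p(\pi)$ satisfies $\int he_t\,d\pi=0$ for all $t\in[0,a]$. \citet[Theorem 2]{Pol} proves that it does not depend on $p\in(1,\infty]$. Here it is positive for $p=2$, hence for $p=\infty$. Multiplying by an exponential and taking a real or imaginary part, we obtain $\delta>0$ and a real $h\neq0$ with $|h|\le1$ and $\int he_t\,d\pi=0$ for $|t|<\delta$. Define
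$$K(x,dy)=\tfrac12\delta_x(dy)+\tfrac12\pi(dy),\qquad
\tilde K(x,dy)=K(x,dy)+\tfrac12h(x)h(y)\pi(dy).$$
These are different Markov kernels, reversible with respect to $\pi$. Both operators are at least $\frac12\mathrm{Id}$, hence injective. For $|t|<\delta$ we have $Ke_t=\tilde Ke_t=\frac12(e_t+\phi(t))$. By induction,
$$\Phi(\mathbf t)=\int D_{t_1}KD_{t_2}\cdots KD_{t_\ell}1\,d\pi$$
is the same for both chains when all $|t_j|<\delta/\ell$. It remains to take the Fej\'er law, with $\phi_F(t)=(1-\ell|t|/\delta)_+$.
\end{proof}

\begin{proof}[Proof of (ii)]
We remove quadratic errors by adding faster and faster oscillations, a device that goes back to \citet{Nash}.

\emph{Setting.} Let $\pi=\mathcal N(0,\Sigma)$ and $\tilde\pi=\mathcal N(0,\tilde\Sigma)$, where $\Sigma^{-1}=\operatorname{diag}(1,3)$ and $\tilde\Sigma^{-1}=\operatorname{diag}(3,1)$. For bounded $f$, put
$$\Lambda_tf=\frac1{\phi(t)}\int e_t(x)f(\Sigma^{-1}x)\,\pi(dx),$$
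and define $\tilde\Lambda_t$ likewise. Then $\Lambda_te_\xi=\exp(-\langle t,\xi\rangle-\frac12\langle\xi,\Sigma^{-1}\xi\rangle)$.

Let $\mathcal T$ be the space of real trigonometric polynomials on $\R^2$ with arbitrary real frequencies. The rule $He_\xi=\exp(\xi_1^2-\xi_2^2)e_\xi$ defines a linear bijection $H$ of $\mathcal T$, and $\Lambda_tf=\tilde\Lambda_tHf$. Equip $\mathcal T^2$ with the componentwise product and the uniform norm. Let $\mathcal G=\{(f,Hf):f\in\mathcal T\}$, which contains $\mathbf1=(1,1)$, and let $\|w\|_*$ be the distance from $w$ to $\mathcal G$.

Put $c_N=(\cos Nx_2,\cos Nx_1)$. For $w=(f,\tilde f)\in\mathcal T^2$, define
$$[w]_N=\big(f\cos Nx_2,\ H(f\cos Nx_2)\big)+\big(H^{-1}(\tilde f\cos Nx_1),\ \tilde f\cos Nx_1\big)\in\mathcal G.$$
The terms containing $H$ and $H^{-1}$ tend to $0$ uniformly as $N\to\infty$. So, for fixed $w$,
\begin{equation}\label{osc}
\|[w]_N-wc_N\|\to0,\qquad\|wc_N\|_*\to0,
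\end{equation}
and all frequencies of $[w]_N$ tend to infinity.

\emph{One correction.} Let $u_1,\dots,u_n,v_1,\dots,v_n\in\mathcal G$. Given a pair $(i,j)$, a number $\alpha>0$ and $w\in\mathcal T^2$ with $u_iv_j+w\in\mathcal G$, replace
$$u_i\ \text{ by }\ u_i+\alpha^{-1}[w]_N,\qquad v_j\ \text{ by }\ v_j+2\alpha[\mathbf1]_N.$$
Since $2c_N^2=\mathbf1+c_{2N}$, the new product is
$$u_iv_j+w+(2\alpha u_i+\alpha^{-1}wv_j)c_N+wc_{2N}+o(1).$$
By \eqref{osc}, its distance to $\mathcal G$ tends to $0$, while that of every other product $u_{i'}v_{j'}$ changes by $o(1)$. The roles of $u$ and $v$ may be exchanged.

\emph{Iteration.} Let $(h_n,\sigma_n)_{n\ge1}$ run through
$$\{\cos\langle\xi,\cdot\rangle,\ \sin\langle\xi,\cdot\rangle:\ \xi\in\mathbb Q^2\}\times\{1,2\},$$
taking each value infinitely often. Let $\alpha_n=2^{-n}/(3n^2)$. We arrange that, after stage $n$, $\|u_iv_j\|_*<\alpha_{n+1}^2$ for all $i,j\le n$.

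At stage $n$, choose $\tau_n\in\R^2\setminus\mathbb Q^2$ which is not a frequency of any function built so far. Start with $u_n=v_n$ equal to the element of $\mathcal G$ whose component $\sigma_n$ is $h_n+2^{-n}\cos\langle\tau_n,\cdot\rangle$. Then correct the $n^2$ pairs one at a time with $\alpha=\alpha_n$, in the following order.
\begin{itemize}
\item For $i,j<n$, take $w$ with $\|w\|<\alpha_n^2$.
\item For $i=n$, take $w$ whose component $\sigma_n$ is zero. This is possible because $H$ is bijective.
\item For $i<j=n$, do the same with the roles of $u$ and $v$ exchanged.
\end{itemize}
Each time, take $N$ so large that four requirements are met. The corrected product is at distance less than $\alpha_{n+1}^2$ from $\mathcal G$. The strict bounds on the other products persist. The added terms have none of the frequencies $\tau_1,\dots,\tau_n$. Each $u_i,v_i$ with $i<n$, and the component $\sigma_n$ of $u_n$ and of $v_n$, moves by less than $3\alpha_n$.

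These moves total less than $2^{-n}$ at stage $n$. So $u_i$ and $v_i$ converge uniformly, to limits $(f_i,\tilde f_i)$ and $(g_i,\tilde g_i)$. Set $f_0=\tilde f_0=g_0=\tilde g_0=1$. The limits have three properties.
\begin{enumerate}
\item For all $i,j\ge0$ and all $t$, $\Lambda_t(f_ig_j)=\tilde\Lambda_t(\tilde f_i\tilde g_j)$. Indeed $(f_ig_j,\tilde f_i\tilde g_j)$ is a uniform limit of elements of $\mathcal G$.
\item The uniformly closed span of each of the four families contains every $h_n$. Indeed the components $\sigma_n$ of the limits of $u_n$ and $v_n$ are within $3\cdot2^{-n}$ of $h_n$.
\item In each family, for $i\ge1$, the $i$-th function is the only one with a non-zero Fourier--Bohr coefficient at $\tau_i$. Indeed these coefficients are continuous for the uniform norm, and are not modified once $\tau_i$ has been introduced.
\end{enumerate}
For $i\ge1$, subtract the constant $\Lambda_0f_i=\tilde\Lambda_0\tilde f_i$ from $f_i$ and $\tilde f_i$, and center $g_i,\tilde g_i$ in the same way. The three properties are preserved.

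\emph{The chains.} Let $\eta_0=1$, and choose $\eta_i>0$ with $\sum_{i\ge1}\eta_i\|(f_i,\tilde f_i)\|\,\|(g_i,\tilde g_i)\|\le\frac12$. Set
$$K(x,dy)=\sum_{i\ge0}\eta_if_i(\Sigma^{-1}x)\,g_i(\Sigma^{-1}y)\,\pi(dy),$$
and define $\tilde K$ likewise. These are Markov kernels with stationary laws $\pi$ and $\tilde\pi$.

If $Kh=0$ in $L^2(\pi)$, the uniformly convergent series
$$\sum_{i\ge0}\eta_i\Big(\int g_i(\Sigma^{-1}y)h(y)\,\pi(dy)\Big)f_i$$
vanishes everywhere, by continuity. By property 3 all its coefficients vanish. By property 2 the Fourier transform of $h\pi$ vanishes on a dense set, so $h=0$. The same argument applies to $K^*$, $\tilde K$ and $\tilde K^*$.

Finally, with the convention $i_0=i_\ell=0$,
$$\frac{\Phi(\mathbf t)}{\prod_j\phi(t_j)}=\sum_{i_1,\dots,i_{\ell-1}\ge0}\ \prod_{j=1}^\ell\eta_{i_j}\Lambda_{t_j}(g_{i_{j-1}}f_{i_j}).$$
By property 1 this is the same for both chains. Hence $P^{(\ell)}_{X,F}=P^{(\ell)}_{\tilde X,\tilde F}$ for all $\ell$, with $F=\tilde\pi$ and $\tilde F=\pi$.
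\end{proof}

\end{document}
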